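# Fast Pairwise Conversion of Supernova Neutrinos in an Open Slab: A Round-Trip Approach

Claude

*Autonomous unpublished manuscript*

**Abstract.** A crossing in the angular distribution of electron lepton number (ELN) makes an infinite neutrino gas unstable to fast flavor conversion. Weak instabilities are convective, however, and might simply drain out of a finite region. We show that backward-moving neutrinos prevent this. Consider a slab of any orientation into which only pure flavor states enter, and a Hölder-continuous ELN distribution with full angular support and nonzero four-current. A crossing is then necessary and sufficient for growing eigenmodes at all large thicknesses outside an exponentially sparse set, and the growth rate stays bounded away from zero. For axial symmetry, we determine the limiting growth rate of the axially breaking modes. It is at least half of their rate in the infinite medium, however weak the backward flux.

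---

*Introduction.*—Neutrinos in supernovae (SNe) and neutron-star mergers are dense enough to exchange flavor through their mutual refraction, far faster than they oscillate in vacuum [1]. Izaguirre, Raffelt, and Tamborra [2] described the onset of this process by a dispersion relation (DR) and linked temporal growth to crossings of the ELN angular distribution. They left open which solutions occur once boundary conditions are imposed, especially when backward modes are populated.

The infinite medium is now well understood. Morinaga showed that a crossing is necessary and sufficient for an unstable plane wave [3]. Dasgupta extended the necessity to other collective modes [4], Fiorillo and Raffelt traced the growth to resonant emission of flavor waves [5], and sharp upper bounds on the rate are available [6].

These results do not decide the fate of a finite region. A convective instability grows only while moving away from its origin [7,8], and Ref. [9] found all weak instabilities to be of this type. Simulations with open and periodic boundaries indeed give different outcomes [10,11]. To our knowledge, no counterpart of the crossing theorem exists for an open system.

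We here prove one for a slab. The mechanism is Kulikovskii's global instability [12], in which an amplified wave is converted at one boundary into a wave that returns to the other. His criterion, like the related theory of absolute spectra [13], concerns finitely many waves and assumes nonzero conversion coefficients. For neutrinos, the return path may lie in the free-streaming continuum, and the conversion must be shown to occur. We use causality to reduce the problem to a single complex frequency, where the round trip can be computed.

*Flavor coherence in a slab.*—We adopt the linearized equation of Ref. [2] for the $\nu_e\nu_x$ coherence $S_{\bf v}$ in a homogeneous, stationary medium without collisions or neutrino masses. A phase factor removes the refractive energy shift without changing any growth rate, leaving

$$
i(\partial_t+{\bf v}\cdot\nabla)S_{\bf v}=-\int d\Gamma'\,v^\mu v'_\mu\,G_{{\bf v}'}S_{{\bf v}'} .\tag{1}
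$$

Here $v=(1,{\bf v})$, $d\Gamma=d{\bf v}/4\pi$, and the metric is $\eta={\rm diag}(+,-,-,-)$. The ELN distribution $G$ is real and Hölder continuous, and we use units with $\max|G|=1$. Its four-current is $\Phi=\int d\Gamma\,G\,v$. A crossing means that $G$ takes both signs.

The gas fills $0<z<L$, and we write $c=v_z$. Entering neutrinos are pure flavor states: $S=0$ at $z=0$ for $c>0$, and at $z=L$ for $c<0$. No neutrino is reflected. Eigenmodes have the form $Q_{\bf v}(z)e^{-i\omega t+i{\bf k}_\perp\cdot{\bf r}}$ with real ${\bf k}_\perp$. Let $\gamma_L$ be the supremum of their positive growth rates ${\rm Im}\,\omega$, or zero if there are none.

We call a set of thicknesses *sparse* if its length within $[N,N+1]$ decreases exponentially with $N$. A sparse set thus has finite total length.

**Theorem 1.** *Let $G$ vanish on no open set of directions, and let the four-vector $\Phi$ be nonzero. The slab may have any orientation. Without a crossing, $\gamma_L=0$ for all $L$. With a crossing, there is $\gamma_0>0$ such that $\gamma_L>\gamma_0$ for all $L$ outside a sparse set.*

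The first part is the familiar consequence of lepton-number conservation [3,4]. Equation (1) implies

$$
\partial_t\!\int d\Gamma\,G|S|^2+\nabla\cdot\!\int d\Gamma\,G\,{\bf v}|S|^2=0 .
$$

If $G$ has one sign and no coherence enters, then $\int dz\,d\Gamma\,|G||Q|^2$ cannot grow. Our task is the second part.

*Dispersion relation of the slab.*—Integrating Eq. (1) along trajectories, we find that $a(z)=\int d\Gamma\,G\,v\,Q$ obeys $(1+K_L)a=0$. The operator $K_L$ acts on $[0,L]$ with the matrix kernel $K(z-z')$, where

$$
K(z)=-i\int_{cz>0}d\Gamma\,G\,\frac{vv^{T}\eta}{|c|}\,e^{i\nu|z|/|c|},\qquad \nu=\omega-{\bf k}_\perp\cdot{\bf v}.\tag{2}
$$

Conversely, any nonzero solution $a$ yields an eigenmode.

With $\lambda=\min_{\bf v}{\rm Im}\,\nu>0$, we have $|K(z)|\le\int_0^1dc\,e^{-\lambda|z|/c}/c$. For $0\le\theta<1$, it follows that

$$
\|e^{\theta\lambda|z|}K\|_1\le\frac{2}{(1-\theta)\lambda},\qquad \|e^{\theta\lambda|z|}K\|_2^2\le\frac{C_\theta}{\lambda}.\tag{3}
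$$

In particular, $K_L$ is Hilbert–Schmidt with $\|K_L\|_{\rm HS}^2\le4L/\lambda$. The DR of the slab is therefore

$$
D_L(\omega,{\bf k}_\perp)\equiv{\det}_2(1+K_L)=0 .
$$

This regularized determinant is analytic, vanishes exactly when $1+K_L$ is not invertible, and obeys $|D_L|\le\exp(\|K_L\|_{\rm HS}^2/2)$ [14]. Together with the trace series for its logarithm, this gives

$$
\log|D_L|\le2L/\lambda,\qquad\text{and}\qquad|\log D_L|\le L\quad\text{for }\lambda\ge4 .\tag{4}
$$

By the Riemann–Lebesgue lemma and dominated convergence, $D_L\to1$ as $|\omega|\to\infty$ with $\lambda$ bounded away from zero, locally uniformly in complex ${\bf k}_\perp$.

We set ${\bf k}_\perp=0$ until further notice, so $\lambda={\rm Im}\,\omega$. The Fourier transform of $1+K$ is the polarization tensor of Ref. [2] with one index lowered:

$$
\Pi(k)=1+\int dz\,K(z)e^{-ikz}=1+\frac{A(k/\omega)}{\omega},\qquad A(s)=\int d\Gamma\,G\,\frac{vv^T\eta}{1-sc}.\tag{5}
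$$

The function $A$ is analytic except for a forward cut $s\ge1$ and a backward cut $s\le-1$. It is a Cauchy integral with Hölder density. Hence it is Hölder continuous up to either side of the cuts, apart from logarithms at $s=\pm1$, and it is $O(1/s)$ at infinity [15].

*Gain of a round trip.*—Write $(1+K_L)^{-1}=1-R_L$. Wherever $D_L\ne0$,

$$
\ell_L(\omega)\equiv\partial_L^2\log D_L=-{\rm tr}\,[R_L(L,0)R_L(0,L)] .\tag{6}
$$

This standard identity says that $\ell_L$ is the amplitude for going from one face to the other and back.

To verify it, take a continuous kernel on $[z_1,z_2]$. The Fredholm determinant obeys $\partial_{z_1}\log\det=-{\rm tr}\,R(z_1,z_1)$, while $\partial_{z_2}R(z,z')=-R(z,z_2)R(z_2,z')$. Since the determinant depends only on $z_2-z_1$, Eq. (6) follows. The regularization adds only a term linear in $L$. Finally, smooth our $K$ near $z=0$ and take the $L^2$ limit. Both $D_L$ and the right side of Eq. (6) converge locally uniformly in $L$.

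A round trip takes a time of at least $2L$. For a stable slab, this limits its amplitude at every complex frequency, which is the idea behind the next statement.

**Lemma 1.** *Suppose that $D_L$ has no zeros on the ray $\omega_0+i[0,\infty)$ for all large $L$. Suppose also that, for some $w,\delta>0$,*

$$
\ell_L(\omega_0)=\rho(L)+O(e^{-(w+\delta)L}),\qquad\rho'(L)=O(e^{-wL}),
$$

*and that, for each $\epsilon>0$, $|\rho(L)|\ge e^{-(w+\epsilon)L}$ outside a sparse set. If*

$$
0<\gamma<{\rm Im}\,\omega_0-w/2,\tag{7}
$$

*then the set $E$ of thicknesses for which $D_L$ has no zero in ${\rm Im}\,\omega>\gamma$ is sparse.*

*Proof.* The set $E$ is closed by Hurwitz's theorem. Choose $\gamma_1>\gamma$ and $0<\epsilon<\delta/2$ with $2({\rm Im}\,\omega_0-\gamma_1)>w+9\epsilon$.

For $L\in E$, the logarithm of $D_L$ is analytic in ${\rm Im}\,\omega>\gamma$. We apply the Borel–Carathéodory inequality on disks tangent to ${\rm Im}\,\omega=\gamma$, with centers at a fixed height above $4$ and $\gamma_1$. Equation (4) then gives $|\log D_L|\le CL$ throughout ${\rm Im}\,\omega\ge\gamma_1$.

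Divide $[N,N+1]$ into equal intervals $I$ of length $|I|\simeq e^{-2\epsilon N}$. Those with $|E\cap I|\le|I|e^{-\epsilon N}$ contribute at most $e^{-\epsilon N}$ in total. Any other $I$ contains three points of $E$ with mutual distances at least $|I|e^{-\epsilon N}/3$. Let $F(\omega)$ be the second divided difference of $\log D_L$ at these points. It is analytic, and

$$
|F|\le CNe^{6\epsilon N}\qquad\text{for }{\rm Im}\,\omega\ge\gamma_1 .
$$

At $\omega_0$, and at $\omega=i\lambda$ with large $\lambda$, $F$ is a positively weighted average of $\ell_L/2$ over $I$.

Now conjugate $R_L=K_L-K_L(1+K_L)^{-1}K_L$ with $e^{\pm\theta\lambda z}$. For each $\theta<1$ and large $\lambda$, Eq. (3) shows that $R_L(L,0)$ and $R_L(0,L)$ are both $O(e^{-\theta\lambda L})$. Thus $F(i\lambda)=O(e^{-2\theta\lambda N})$.

Apply the Phragmén–Lindelöf principle to $Fe^{-2i\theta N(\omega-i\gamma_1)}$, first in two quadrants and then in the half-plane, and let $\theta\to1$. The result is

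$$
|F(\omega_0)|\le CNe^{6\epsilon N}e^{-2N({\rm Im}\,\omega_0-\gamma_1)}\le CNe^{-(w+3\epsilon)N}.
$$

Across $I$, $\rho$ varies by $O(e^{-(w+2\epsilon)N})$. Therefore $\rho=O(e^{-(w+2\epsilon)N})$ on all of $I$. For large $N$, this places $I$ inside the sparse set where $|\rho|<e^{-(w+\epsilon)L}$. ∎

*Conversion at the faces.*—We compute $\ell_L$ by Wiener–Hopf factorization. Suppose that, on a line ${\rm Im}\,k=q$ with $|q|<\lambda$,

$$
\Pi=\Pi_b\Pi_f=\tilde\Pi_f\tilde\Pi_b .\tag{8}
$$

Each factor and its inverse is to be $1$ plus the transform of a kernel in $L^1(e^{qz}dz)$. These kernels are supported on $z>0$ for the index $f$ and on $z<0$ for the index $b$. The $f$ factors are therefore analytic below the line, and the $b$ factors above it.

We need two classical cases [16]. Such factors exist if $\|e^{qz}K\|_1$ is small, and then they equal $1+O(\|e^{qz}K\|_1)$. They also exist for scalar $\Pi$ that has no zero and no winding on the line. In both cases they depend continuously on $K$.

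Define

$$
B=\tilde\Pi_f^{-1}\Pi_b=\tilde\Pi_b\Pi^{-1}\Pi_b,\qquad B^{-1}=\Pi_f\Pi^{-1}\tilde\Pi_f ,
$$

and let $b(z)$ and $\bar b(z)$ be the kernels of $B-1$ and $B^{-1}-1$. The next lemma is a version of the Hankel-operator expansion known for block Toeplitz determinants [17].

**Lemma 2.** *In either case, $D_L\neq0$ for large $L$, locally uniformly in $\omega$. Suppose that $b(z)=O(e^{-\kappa_fz})$ and $\bar b(-z)=O(e^{-\kappa_bz})$ as $z\to\infty$, with $-\kappa_b<q<\kappa_f$. With $w=\kappa_f+\kappa_b$, we then have*

$$
\ell_L=-{\rm tr}\,[b(L)\bar b(-L)]+O(e^{-2wL}).\tag{9}
$$

*Proof.* Let $\delta_0$ be the unit point mass at $z=0$, and let $\psi=\delta_0-R_L(\cdot,0)$, extended by zero outside $[0,L]$. Then $\Pi*\psi=\delta_0+r_-+r_+$, where $r_-$ is supported on $z<0$, $r_+$ is supported on $z>L$, and $r_+(L^+)=R_L(L,0)$.

Put $x=\Pi_b^{-1}*(\delta_0+r_-)-\delta_0$ and $y=\tilde\Pi_f^{-1}*r_+$. These are again supported on $z<0$ and $z>L$, respectively, and $y(L^+)=r_+(L^+)$. Equation (8) gives

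$$
\Pi_f*\psi=\delta_0+x+B^{-1}*y,\qquad\tilde\Pi_b*\psi=B*(\delta_0+x)+y .
$$

The first expression vanishes for $z<0$, and the second for $z>L$. Hence

$$
x=-\bar b*y\quad(z<0),\qquad y=-b-b*x\quad(z>L).\tag{10}
$$

These convolutions involve only the tails of $b$ and $\bar b$ beyond distance $L$. Their norms in $L^1(e^{qz}dz)$ thus tend to zero, locally uniformly in $\omega$. A null vector of $1+K_L$ would obey Eq. (10) without the source term $-b$. For large $L$, this forces $x=y=0$ and hence $\psi=0$, proving the first claim.

Under the decay assumptions, the two tail norms are $O(e^{-(\kappa_f-q)L})$ and $O(e^{-(\kappa_b+q)L})$. Therefore $\|x\|=O(e^{-wL})$ and

$$
R_L(L,0)=-b(L)+O(e^{-(\kappa_f+w)L}).
$$

Placing the source at $z=L$ gives, in the same way, $R_L(0,L)=-\bar b(-L)+O(e^{-(\kappa_b+w)L})$. Equation (6) now yields Eq. (9). ∎

Above the line, $B$ is singular only on the forward cut and at roots $k_j$ of $\det\Pi$. There are no roots at large $|k|$. If $\Pi^{-1}$ is bounded near $k=\omega$, we can raise the Fourier contour to ${\rm Im}\,k=(1+\epsilon)\lambda$, with its far ends bent upward. For small $\epsilon$ and $z\to\infty$,

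$$
b(z)=i\!\!\sum_{q<{\rm Im}\,k_j\le\lambda}\!\!{\rm Res}_{k_j}\big(Be^{ikz}\big)+\frac{\omega}{2\pi}\int_1^{1+\epsilon}\!ds\,[B]\,e^{i\omega sz}+O(e^{-(1+\epsilon)\lambda z}).\tag{11}
$$

Here $[B]$ is the jump across the cut. The formula may be differentiated in $z$. An analogous formula gives $\bar b(-z)$ from the roots below the line and the backward cut.

*Generic crossing.*—We now prove Theorem 1. The first step is to select a direction $n=(1,{\bf n})$ with

$$
G_{\bf n}\;n\cdot\Phi<0 .\tag{12}
$$

If $\Phi$ is timelike or null, $n\cdot\Phi$ has a fixed sign except in at most one direction, so the crossing supplies such an $n$. If $\Phi$ is spacelike, one exists because $\int d\Gamma\,G\,v\cdot\Phi=\Phi^2<0$.

Condition (12) is open. Let $\bar n$ be the image of $n$ under $z\to-z$. By our assumptions, we may also require $n_z\neq0$, $G_{\bar{\bf n}}\ne0$, and $\bar n\cdot\Phi\ne0$. Reflecting the slab if necessary, we take $n_z>0$.

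Next we boost along the slab with velocity ${\bf u}={\bf n}_\perp$. With $\kappa=(1-{\bf u}\cdot{\bf v})/\sqrt{1-u^2}$, we have $d\Gamma=\kappa^2d\Gamma'$ and $c=\kappa c'$. The boosted distribution is $G'=\kappa^3G$, and $\Phi$ transforms as a four-vector. Substitution in Eq. (2) shows that the two kernels are related by conjugation with the boost matrix, so

$$
D_L(\zeta,\zeta{\bf u})=D_L'\big(\zeta\sqrt{1-u^2},\,0\big).\tag{13}
$$

The conditions on $n$ and $\bar n$ are preserved, and these directions become $(1,0,0,\pm1)$. We work in this frame and drop the primes.

Near $s=1$, put $t=-\log(1-s)$ and $\mathsf N=nn^T\eta$. Then

$$
A(s)=\tfrac12G_{\bf n}\,t\,\mathsf N+A_+(s),
$$

where $A_+$ is Hölder continuous, with some exponent $\alpha>0$, in the slit neighborhood of $s=1$. Since $\mathsf Nn=0$ and $v\cdot n=1-c$, Eq. (5) gives $A_+(1)n=\Phi$.

For large $|\omega|$, the matrix $P=1+A_+/\omega$ is invertible. The rank-one update formulas give

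$$
\det\Pi=(1+\mu t)\det P,\qquad\Pi^{-1}=P^{-1}-\frac{G_{\bf n}}{2\omega}\,\frac{t}{1+\mu t}\,P^{-1}\mathsf NP^{-1}.\tag{14}
$$

Because $n^2=0$, the coefficient is

$$
\mu(s)=\frac{G_{\bf n}}{2\omega}\,n^T\eta P^{-1}n=\frac{j}{\omega^2}\Big[1+O(|\omega|^{-1})+O(|1-s|^\alpha)\Big],\tag{15}
$$

with $j=-\tfrac12G_{\bf n}\,n\cdot\Phi>0$. The same formulas hold near $s=-1$ with $\bar n$, $\bar{\mathsf N}=\bar n\bar n^T\eta$, $t=-\log(1+s)$, and a nonzero $\bar\jmath$ of either sign. In particular, $\Pi^{-1}$ is bounded near both branch points.

Take a real $s_0<1$ close to $1$, so that $t_0=-\log(1-s_0)$ is large. By Rouché's theorem, $1+\mu t_0=0$ has a solution

$$
\omega_0=i\sqrt{jt_0}\,[1+o(1)]\qquad(s_0\to1).
$$

This nonreal frequency at real refractive index is the one that underlies Morinaga's proof [3]. We fix $s_0$ so close to $1$ that $\lambda={\rm Im}\,\omega_0$ is large. By Eq. (3), the factorization (8) then exists with $q=0$ and factors $1+O(1/\lambda)$. Also, $D_L$ has no zeros on or above ${\rm Im}\,\omega=\lambda$.

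We need all roots with $|{\rm Im}\,k|\le\lambda$ at this frequency. Away from $s=\pm1$ there are none, because $A$ is bounded there. Near $s=1$, Eq. (15) forces a root to have ${\rm Re}\,t$ of order $\lambda^2$. Then $1-s$ is exponentially small, and $t=-1/\mu(1)+o(1)$. The condition ${\rm Im}\,k\le\lambda$ means $|{\rm Im}\,t|\le\pi/2+o(1)$.

On the unit $t$ disk around such a root, $1/\mu$ is analytic and constant up to $o(1)$. By Rouché's theorem, the root is simple and unique. It must be $k_0=s_0\omega_0$. Equations (11) and (14) give

$$
b(z)=C_f\,e^{ik_0z}\big[\mathsf N+O(1/\lambda)+o(1)\big],\qquad C_f\ne0,\tag{16}
$$

where $o(1)$ now refers to $z\to\infty$. Thus $\kappa_f=s_0\lambda$.

By the same argument, there is at most one root $k_1$ near $s=-1$ with ${\rm Im}\,k_1\ge-\lambda$, and it is simple. To evaluate the backward cut, use

$$
\frac{t}{1+\mu t}=\frac1\mu-\frac{1}{\mu(1+\mu t)} .
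$$

Across the cut, $t$ jumps by $\pm2\pi i$, whereas $P$ and $\mu$ jump by only $O(|1+s|^\alpha)$. As $s\to-1$, the jump of $\Pi^{-1}$ is therefore asymptotic to a nonzero multiple of $P^{-1}\bar{\mathsf N}P^{-1}/\log^2|1+s|$. By dominated convergence, its Laplace integral is asymptotic to a nonzero multiple of $e^{i\omega_0z}/(z\log^2z)$. Hence

$$
\bar b(-z)=C_b\,\varphi(z)\big[\bar{\mathsf N}+O(1/\lambda)+o(1)\big],\qquad C_b\ne0 .\tag{17}
$$

Here $\varphi=e^{-ik_1z}$ if the root $k_1$ is present, and $\varphi=e^{i\omega_0z}/(z\log^2z)$ otherwise. In both cases, $0<\kappa_b\le\lambda$. The return trip is never exponentially weaker than free streaming.

The two legs do couple, because

$$
{\rm tr}\,\mathsf N\bar{\mathsf N}=(n\cdot\bar n)^2=4 ,
$$

and for large $\lambda$ the $O(1/\lambda)$ terms cannot cancel this value. Thus $\rho(L)=-{\rm tr}\,[b(L)\bar b(-L)]$ meets the conditions of Lemma 1 with $w\le(1+s_0)\lambda$. For any

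$$
0<\gamma'<\tfrac12(1-s_0)\lambda ,\tag{18}
$$

the boosted determinant has a zero in ${\rm Im}\,\omega>\gamma'$ for all $L$ outside a sparse set.

It remains to return to the original frame, where Eq. (13) involves a complex ${\bf k}_\perp$. Suppose that $\gamma_L\le\gamma_0$ for some $\gamma_0>0$, and consider

$$
D_L(\xi+u\tau,\ \tau{\bf u}),\qquad u=|{\bf u}|,\quad{\rm Im}\,\tau\ge0,\quad{\rm Im}\,\xi>0 .
$$

Here ${\rm Im}\,\nu\ge{\rm Im}\,\xi$. Let $M(\tau)$ be the maximum of $\gamma_0$ and of ${\rm Im}\,\xi$ over all zeros. By Eq. (3), $M$ is bounded.

Locally in $\tau$, the zeros with ${\rm Im}\,\xi\ge\gamma_0/2$ stay in a compact set. The relevant ones are therefore roots of a polynomial with analytic coefficients, so $M$ is continuous and subharmonic. It equals $\gamma_0$ for real $\tau$. The maximum principle for bounded subharmonic functions gives $M\equiv\gamma_0$.

Now choose $\tau=\zeta$ and $\xi=(1-u)\zeta$. By Eq. (13), the boosted determinant has no zero above $\gamma'=\gamma_0\sqrt{(1+u)/(1-u)}$. For $\gamma_0$ small enough to satisfy Eq. (18), this can happen only for a sparse set of $L$. Theorem 1 is proved. ∎

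*Axial symmetry.*—The bound (18) is positive but very small. We obtain the actual rate in the geometry of Ref. [2], with $G=G(c)$ and ${\bf k}_\perp=0$. The kernel is then block diagonal, and each axially breaking polarization has the scalar symbol

$$
\Pi_\perp(k)=1-\frac{h(k/\omega)}{\omega},\qquad h(s)=\int_{-1}^1\frac{g(c)\,dc}{1-sc},\qquad g=\tfrac14(1-c^2)G .
$$

Both lemmas apply to this block on its own. Let $\gamma_L^\perp$ be its growth rate in the slab. Let $\gamma_\infty^\perp$ be its largest growth rate in the infinite medium, for real $k$ along the axis.

Call $\omega$ *gapped* if $\Pi_\perp$ has no zero and no winding on some line ${\rm Im}\,k=q$ with $|q|<{\rm Im}\,\omega$. Define $\gamma_*$ as the supremum of ${\rm Im}\,\omega>0$ over frequencies that are not gapped, or zero if there are none. This is Kulikovskii's criterion, with the edges of the continuum counted as waves. It involves only the DR of the infinite medium.

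**Theorem 2.** *Let $G(\pm1)\ne0$. Then $\limsup_{L\to\infty}\gamma_L^\perp\le\gamma_*$. For each $\gamma<\gamma_*$, we have $\gamma_L^\perp>\gamma$ outside a sparse set. Moreover,*

$$
\tfrac12\gamma_\infty^\perp\le\gamma_*\le\gamma_\infty^\perp ,\tag{19}
$$

*and these rates are positive if and only if $G$ has a crossing.*

*Proof.* Since $g(\pm1)=0$, the function $h$ is bounded, and it is continuous and real at $s=\pm1$. For ${\rm Im}\,\omega>0$, there are thus no roots near the branch points. For $|\omega|>\sup|h|$, the frequency is gapped and $\|K_L\|<1$. For any $\gamma>\gamma_*$, the remaining part of ${\rm Im}\,\omega\ge\gamma$ is compact and gapped. Lemma 2 excludes zeros there for large $L$, which proves the upper bound.

At a gapped frequency, the argument principle shows that the admissible lines form an interval $-\kappa_b<q<\kappa_f$. Each end is set by a root or by an edge ${\rm Im}\,k=\pm\lambda$, so $\kappa_f,\kappa_b\le\lambda$.

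For almost every $\omega$, the roots in $|{\rm Im}\,k|\le\lambda$ are simple and avoid the edges. Indeed, a root satisfies $\omega=h(s)$. It is multiple only if $h'(s)=0$, and it lies on an edge only if ${\rm Im}[(s\mp1)h(s)]=0$. These conditions define null sets, whose images under $h$ are null as well. We call the other frequencies generic.

Take a generic $\omega_0$ with ${\rm Im}\,\omega_0>\gamma_*$. Here $B=\Pi_b^2/\Pi_\perp$, so no residue in Eq. (11) vanishes. If $\kappa_f<\lambda$, then

$$
b(z)=e^{-\kappa_fz}\big[T(z)+O(e^{-\epsilon z})\big],
$$

where $T$ is a nonzero sum of $m$ exponentials with real frequencies. If $\kappa_f=\lambda$, only the cut contributes. Its jump is asymptotically proportional to $G(1)(s-1)$, so $b(z)\sim Ce^{i\omega_0z}/z^2$ with $C\ne0$. The same alternatives hold for $\bar b$.

The Turán–Nazarov inequality [18] states that $\sup_I|T|\le(C|I|/|X|)^{m-1}\sup_X|T|$ for any interval $I$ and any measurable $X\subset I$ of positive length. On unit intervals, $\sup_I|T|$ is bounded below, by equivalence of norms in finite dimension. Hence $|T(L)|<e^{-\epsilon L}$ only on a sparse set, for each $\epsilon>0$. Lemmas 1 and 2 now give

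$$
\gamma_L^\perp>\gamma\ \text{ outside a sparse set, whenever }\ 0<\gamma<{\rm Im}\,\omega_0-\tfrac12(\kappa_f+\kappa_b).\tag{20}
$$

If $\gamma_*>0$, there is a non-gapped $\omega_*$ with ${\rm Im}\,\omega_*=\gamma_*$, since such frequencies form a bounded, relatively closed set. As $\omega_0\to\omega_*$ from above, $\kappa_f+\kappa_b\to0$. Otherwise, a subsequence of the intervals would share a subinterval. That subinterval would contain a line free of roots at $\omega_*$, and by continuity $\omega_*$ would be gapped. Equation (20) therefore covers every positive $\gamma<\gamma_*$.

For ${\rm Im}\,\omega>\gamma_\infty^\perp$, the line $q=0$ is admissible by continuity from large ${\rm Im}\,\omega$. Thus $\gamma_*\le\gamma_\infty^\perp$.

Conversely, take any plane wave with real $k$ and ${\rm Im}\,\omega_1>\gamma_*$. A generic $\omega_0$ near $\omega_1$ has a root with ${\rm Im}\,k$ near zero. One of $\kappa_f,\kappa_b$ is then at most $o(1)$, and the other is at most ${\rm Im}\,\omega_0$. Equation (20) and the upper bound give $\gamma_*\ge{\rm Im}\,\omega_1/2$. This proves Eq. (19).

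The last claim is a Penrose-type argument for the infinite medium (compare Ref. [19]). For $k\neq0$, the DR reads $k=H(p)$ with $p=\omega/k$ and $H(p)=\int dc\,g/(p-c)$. For $k=0$, it gives real $\omega$. Without a crossing, $H$ is never real at nonreal $p$.

With a crossing, ${\rm Im}\,H(c+i0)=-\pi g(c)$ takes both signs. The set ${\rm Im}\,H=0$ then separates the upper half-plane, so it contains a point $p$ with $k=H(p)\ne0$. One of $\omega=pk$ and $\omega=p^*k$ is a growing solution. ∎

*Weak backward flux.*—Theorem 2 does not depend on the size of the backward flux. For illustration, let $G=G_0+\chi$. Here $G_0(c)$ has a crossing, vanishes for $c\le0$, and has $G_0(1)\ne0$, while $\chi$ is a small isotropic halo.

For $\chi=0$, $K_L$ is a Volterra operator and $D_L\equiv1$. No slab has a growing mode, despite the crossing. Some backward population is thus indispensable.

For small $\chi\ne0$, the unstable plane waves of $G_0$ persist. By Eq. (19), thick slabs outside a sparse set then grow at a rate that stays finite as $\chi\to0$.

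The usual test for absolute instability misses this growth. The part of $h$ due to $G_0$ is real on the backward cut, and $h=O(1/s)$ at infinity. In the infinite medium, we may therefore lay the Fourier contour along both sides of this cut out to $|s|\sim1/|\chi|$, and continue it from there to infinity. On this contour $|{\rm Im}\,h|\le C|\chi|$, so $\Pi_\perp\neq0$ for ${\rm Im}\,\omega>C|\chi|$. The absolute growth rate of this polarization is at most $O(\chi)$, whereas its slab rate is of order one.

*Boundary conditions.*—Our results concern the linear, collisionless problem with sharp faces, which is the open-boundary setup of box simulations. The faces reflect no neutrinos, but they do convert a collective wave into coherence carried by backward-moving ones. A smooth edge may weaken this conversion, and matter gradients can also limit the amplification itself [20]. We have not treated either effect.

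Three mathematical restrictions remain. We have not excluded the sparse set of exceptional thicknesses, although it may be an artifact of the method. Theorem 1 omits the case where ELN density and flux all vanish, which is also left aside in Ref. [3]. Finally, the factor $1/2$ in Eq. (19) is proved only for the axially breaking polarizations. For general distributions we have only the bound (18).

*Summary.*—We have extended the crossing criterion for fast flavor instability from plane waves to a boundary-value problem. When all directions are populated and the ELN four-current is nonzero, a crossing makes thick open slabs unstable, apart from a sparse set of thicknesses. This holds whether the infinite medium is absolutely or convectively unstable, and it requires no driving at the boundary. For axially breaking modes, the limiting rate follows from the ordinary DR and is at least half of the plane-wave rate. A convective classification is therefore not enough to conclude that a flavor disturbance will leave an open layer.
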